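# Property A as a condition on dimension growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a finitely generated group has Yu's property A if and only if its dimension growth, measured on pairs of points, is subexponential, and that this growth is then at most linear. We also bound the dimension of $\mathbb Z^n$ on the scale $\lambda$ by a polynomial in $\lambda$ and $\log n$, and deduce that $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ has polynomial dimension growth.

## §1 Introduction

A finitely generated group with a word metric has a dimension on every scale $\lambda$. Informally, it is the least overlap of a uniformly bounded cover that does not tear apart sets of diameter $\lambda$. The resulting function $ad(\lambda)$ is bounded exactly when the asymptotic dimension is finite, and it grows at most exponentially.

Dranishnikov [Dr] proved that polynomial growth of $ad$ implies Yu's property A [Yu]. Ozawa [Oz] extended this to subexponential growth, and Oppenheim [Op] found a further sufficient condition. Dranishnikov and Sapir asked for a converse [DS, Question 2.13]. According to [GMRS], the converse has remained open even for the solvable group $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$.

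In this paper we weaken the hypothesis of these theorems until it becomes necessary as well. Let $ad^r(\lambda)$ be defined like $ad(\lambda)$, but with only sets of at most $r$ points required to stay whole. We show that a finitely generated group has property A as soon as $ad^2$ is subexponential along a sequence of scales. Conversely, property A implies
$$ad^r(\lambda)\le Cr^2\lambda\qquad(r\ge2,\ \lambda\ge1).$$
Thus $ad^2$ is either at most linear or exponential.

Asymptotic dimension can also be defined through Lipschitz maps to polyhedra. For this definition we obtain a full converse to Dranishnikov's theorem: property A holds if and only if there are uniformly cobounded $\frac1\lambda$-Lipschitz maps to polyhedra of dimension $O(\lambda^2)$. The equivalence without a bound on the dimension is known [CDV]. These characterizations form Theorem 3.5.

For $ad$ itself we settle the test case named above. The dimension of $\mathbb Z^n$ on the scale $\lambda$ is at most a polynomial in $\lambda$ and $\log n$ (Theorem 4.2). In particular, on the scale 2 it grows more slowly than every power of $n$, a point asked about in [DS, Question 3.9]. It follows that $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ has polynomial dimension growth (Theorem 4.4). For this group $ad$ is at least almost quadratic, so $ad$ and $ad^2$ can grow at different rates.

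We do not prove the converse for $ad$ in general. Our best general bound is Proposition 3.7, which replaces the trivial volume bound by roughly its $2/3$ power. The following stronger form of the question of [DS] remains open.

**Question.** Is $ad$ polynomially bounded for every finitely generated group with property A?

## §2 Dimension functions of a metric space

Let $(X,d)$ be a discrete metric space with closed balls $B_\lambda(x)$. Put $V(\lambda)=\max\{2,\sup_x|B_\lambda(x)|\}$. The space has *bounded geometry* if $V(\lambda)<\infty$ for all $\lambda$. All covers are uniformly bounded, and $\log$ is the natural logarithm.

Let $ad_X(\lambda)+1$ be the least multiplicity of a cover such that every set of diameter $\le\lambda$ lies in one of its members. Requiring this only for sets of at most $r$ points defines $ad^r_X(\lambda)$. Then
$$ad_X^2\le ad_X^3\le\dots\le ad_X,$$
and $ad^r_X(\lambda)=ad_X(\lambda)$ for $r\ge V(\lambda)$.

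A *uniform polyhedron* is a subcomplex of the simplex of probability vectors in some $l_1(I)$, taken with the $l_1$-metric. A map to it is *uniformly cobounded* if the preimages of the open stars of vertices are uniformly bounded. Let $pd_X(\lambda)$ be the least dimension of a uniform polyhedron admitting a uniformly cobounded $\frac1\lambda$-Lipschitz map from $X$. The $l_2$-metric is unsuitable here, since splitting every vertex into $N$ copies would divide all Lipschitz constants by $\sqrt N$.

A *$\lambda$-component* of a set is a maximal subset whose points can be joined within it by chains with steps $\le\lambda$. A coloring is a *$(\lambda,R)$-coloring* if all $\lambda$-components of all color classes have diameter $\le R$. Let $cd_X(\lambda)+1$ be the least number of colors in such a coloring, with $R$ arbitrary. This is the dimension function of [DS] and [GMRS]. Taking $\lambda$-neighborhoods of the monochromatic $2\lambda$-components gives
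$$ad_X(\lambda)\le cd_X(2\lambda).$$

We use three standard facts [AS].

- *Chernoff bound.* A sum of independent $\{0,1\}$-variables with mean $\le\mu$ is $\ge2\mu$ with probability $\le e^{-\mu/3}$.
- *Bounded differences.* Suppose that a function of $n$ independent variables changes by at most 1 when one variable changes. Then each one-sided deviation by $t$ from its mean has probability $\le e^{-2t^2/n}$.
- *Local lemma.* Suppose that each of finitely many events has probability $\le p$ and is mutually independent of all but $D$ of them, itself included. If $epD\le1$, then with positive probability none occurs.

By *compactness* we mean passing to a pointwise limit of colorings or equivalence relations along an exhaustion of a countable space by finite sets.

The next proposition combines the random orderings of [CKR] with the local lemma. Compare [BY].

**Proposition 2.1.** *Let $Y$ be a countable metric space and $L\ge1$ an integer. Suppose that every ball of radius $2L\lambda$ has at most $2^L$ points. Then $Y$ has a $(\lambda,2L\lambda)$-coloring with $L(L+2)$ colors.*

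*Proof.* By compactness we may assume that $Y$ is finite. Give each $y$ independent uniform random numbers $\omega_1(y),\dots,\omega_{L+2}(y)\in[0,1]$. For $0\le i<L$, say that $x$ *accepts* the color $(i,j)$ if the minimizer of $\omega_j$ on $B_{(i+1)\lambda}(x)$ lies in $B_{i\lambda}(x)$.

If two points at distance $\le\lambda$ accept $(i,j)$, each minimizer lies in the larger ball of the other point, so the minimizers coincide. Hence the $\lambda$-components of the set accepting $(i,j)$ have diameter $\le2L\lambda$.

For every $x$ there is $i<L$ with $|B_{i\lambda}(x)|\ge\frac12|B_{(i+1)\lambda}(x)|$. So $x$ accepts no color with probability $\le2^{-L-2}$. This event is independent of the corresponding events at points outside $B_{2L\lambda}(x)$, and the local lemma applies. ∎

The lattice $\mathbb Z^n$ always carries the $l_1$-metric.

**Proposition 2.2.**

1. *For integers $\lambda\ge1$, the lattice $\mathbb Z^n$ has a $(\lambda,n^2\lambda)$-coloring with $n+1$ colors.*
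2. *If $\rho=\sqrt{2n\log(n+1)}$, then $ad_{\mathbb Z^n}(2\rho)+1\ge n/4$.*

*Proof.* (1) Split the residues modulo $(n+1)\lambda$ into $n+1$ blocks of $\lambda$ consecutive residues. Color $x$ by a block containing none of its coordinates. Along a monochromatic chain no coordinate can jump over this block.

(2) Consider a cover in which every $B_\rho(x)$ lies in a member $U(x)$. For $z\in\mathbb R^n$, round the coordinates independently to neighboring integers so that the mean is $z$. Let $\mu_z$ be the law of the result.

The functions $p_U(z)=\mu_z\{x:U(x)=U\}$ are continuous. The open sets $\{p_U>1/(n+1)\}$ are uniformly bounded and have multiplicity $\le n$. By the Lebesgue covering theorem they do not cover $\mathbb R^n$. Fix $z$ outside all of them.

Grouping the sets $\{x:U(x)=U\}$ greedily, we get at least $n/2$ disjoint sets $A_j$ with $\mu_z(A_j)\ge1/(n+1)$. Apply the bounded differences inequality to the distance from $A_j$. Its mean is at most $\rho/2$, and it is at most $\rho$ with probability $\ge1/2$. Hence some point is within $\rho$ of at least $n/4$ of the sets $A_j$. This point lies in at least $n/4$ members of the cover. ∎

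## §3 Property A

**Definition.** A discrete metric space $X$ has *property A* if for all $K,\epsilon>0$ there are $S>0$ and probability vectors $a_x\in l_1(X)$, supported in $B_S(x)$, such that $\|a_x-a_y\|_1\le\epsilon$ whenever $d(x,y)\le K$.

This is property $A_1$ of [Dr]. For spaces of bounded geometry it agrees with Yu's definition [HR].

We begin with sufficiency. The telescoping over radii is Ozawa's idea [Oz]. His argument needs a member of the cover containing a whole ball. We avoid this by using points of least norm in convex hulls.

**Proposition 3.1.** *If $\liminf_{\lambda\to\infty}\lambda^{-1}\log(ad^2_X(\lambda)+1)=0$, then $X$ has property A.*

*Proof.* Fix $K$. Let $\mathcal U$ be a cover of multiplicity $k$ in which every pair at distance $\le\lambda$ lies in a member. Put $n=\lfloor\lambda/2K\rfloor-1$. By hypothesis we can make $n$ large and $(\log k)/n$ arbitrarily small.

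Let $e_y\in l_2(\mathcal U)$ be the indicator of the set of members containing $y$. For $0\le i\le n+1$, let $C_i(x)$ be the closed convex hull of $\{e_y:y\in B_{iK}(x)\}$, and let $w_i(x)$ be its point of least norm. Any two of these vectors $e_y$ have inner product at least 1. Therefore
$$1\le\|w_i(x)\|^2\le k.$$
Write $\hat u=u/\|u\|$.

Let $d(x,y)\le K$ and $1\le i\le n$. Both $C_i(x)$ and $C_i(y)$ contain $C_{i-1}(x)$ and lie in $C_{i+1}(x)$. So if $u$ is $w_i(x)$ or $w_i(y)$, then
$$\|u\|\le\|w_{i-1}(x)\|,\qquad \langle u,w_{i+1}(x)\rangle\ge\|w_{i+1}(x)\|^2.$$
Put $\delta_i=\log(\|w_{i-1}(x)\|/\|w_{i+1}(x)\|)$. We obtain
$$\|\hat u-\hat w_{i+1}(x)\|^2\le2(1-e^{-\delta_i})\le2\delta_i,$$
and hence $\|\hat w_i(x)-\hat w_i(y)\|^2\le8\delta_i$.

Since $\sum_{i=1}^n\delta_i\le\log k$, the unit vectors $\xi_x=n^{-1/2}(\hat w_1(x),\dots,\hat w_n(x))$ satisfy $\|\xi_x-\xi_y\|^2\le8(\log k)/n$. Their coordinatewise squares are probability vectors on $\mathcal U\times\{1,\dots,n\}$, and
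$$\|\xi_x^2-\xi_y^2\|_1\le2\|\xi_x-\xi_y\|\le6\sqrt{(\log k)/n}.$$
Only members meeting $B_{nK}(x)$ occur in $\xi_x$. Choosing a point in each member and pushing $\xi_x^2$ forward to $X$ gives the required $a_x$. ∎

In Propositions 3.2–3.4 we assume that $X$ has bounded geometry and property A, and we fix $\lambda$. An *edge* is an unordered pair of distinct points at distance $\le\lambda$. An *$R$-partition* is a partition into sets of diameter $\le R$. It *cuts* an edge if the ends lie in different parts.

The next statement is a known consequence of property A; see [BNSWW] for related characterizations. We prove it by the rounding procedure of [KT].

**Proposition 3.2.** *For every $\epsilon>0$ there is $R$ with the following property. Every finite $F\subset X$, with any nonnegative weights on its edges, has an $R$-partition whose cut edges carry at most $\epsilon$ times the total weight.*

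*Proof.* Take $a_x$ and $S$ for $K=\lambda$ and this $\epsilon$. Let $Z$ be the union of the supports of $a_x$, $x\in F$. Choose independent uniform pairs $(z_i,t_i)\in Z\times[0,1]$, and label $x$ by $z_i$ for the first $i$ with $t_i<a_x(z_i)$.

The label classes form a $2S$-partition. The ends of an edge $xy$ get the same label with probability at least
$$\frac{\sum_z\min(a_x(z),a_y(z))}{\sum_z\max(a_x(z),a_y(z))}\ge1-\epsilon.$$
Now take the expectation of the cut weight. ∎

The main step shows that we may multiply the cut edges by $1+\theta$ at a cost of order only $\theta^2$ in the operator norm. The proof compares a minimal partition with its modifications and then follows the proof of Cheeger's inequality. Comparisons of a similar kind appear in [Pa] and [GLZZ].

**Proposition 3.3.** *Let $0<\theta\le1$, and let $R$ be given by Proposition 3.2 for $\epsilon=\theta$. Let $A$ be a symmetric nonnegative matrix indexed by a finite set $Y\subset X$ and supported on edges. Then $Y$ has an $R$-partition such that the matrix $A'$, obtained by multiplying the entries at cut edges by $1+\theta$, satisfies*
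$$\|A'\|\le(1+3\theta^2)\|A\|.$$

*Proof.* Apply the Perron–Frobenius theorem to each connected component of the support of $A$. This gives a strictly positive vector $\psi$ with $A\psi\le\|A\|\psi$. Give the edge $xy$ the weight $w_{xy}=A_{xy}\psi_x\psi_y$, and choose an $R$-partition $\mathcal P$ of $Y$ with the least cut weight.

Let $F\subset Y$. Remove $F$ from all parts of $\mathcal P$ and partition $F$ by Proposition 3.2. The result is an $R$-partition, so minimality gives
$$w(\text{cut edges meeting }F)\le w(\text{edges with exactly one end in }F)+\theta\,w(\text{edges inside }F).$$

Let $\varphi\ge0$ be a unit vector and put $g=\varphi/\psi$. Take $F=\{g^2>t\}$ and integrate over $t>0$. Since $\min(g_x^2,g_y^2)\le g_xg_y\le\max(g_x^2,g_y^2)$, we get
$$\sum_{xy\text{ cut}}w_{xy}g_xg_y\le\sum_{xy}w_{xy}|g_x^2-g_y^2|+\theta\sum_{xy}w_{xy}g_xg_y.\tag{$*$}$$
Put
$$N=2\sum_{xy}w_{xy}g_xg_y=\langle A\varphi,\varphi\rangle,\qquad D=\sum_{xy}w_{xy}(g_x^2+g_y^2)=\sum_xg_x^2\psi_x(A\psi)_x\le\|A\|.$$
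By the Cauchy–Schwarz inequality, the first sum on the right of $(*)$ is at most $\sqrt{D-N}\sqrt{D+N}$. A second application of the same inequality gives
$$\langle A'\varphi,\varphi\rangle\le(1+\theta^2)N+2\theta\sqrt{D^2-N^2}\le D\sqrt{(1+\theta^2)^2+4\theta^2}\le(1+3\theta^2)\|A\|.$$
The norm of a symmetric nonnegative matrix is attained by its quadratic form at a nonnegative unit vector, so the claim follows. ∎

We iterate this step as in the multiplicative weights method [AHK]. The usual potential, the sum of the weights, depends on the number of points. The operator norm does not.

**Proposition 3.4.** *Let $V=V(\lambda)$. For every integer $T\ge\log V$ there are $T$ uniformly bounded partitions of $X$ such that every edge is cut by at most $6\sqrt{T\log V}$ of them.*

*Proof.* Put $\theta=\sqrt{(\log V)/T}$ and take $R$ from Proposition 3.3. By compactness it suffices to construct $R$-partitions of a finite set $Y$.

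Start with the adjacency matrix $A_0$ of the edges of $Y$, which has norm $\le V$. Applying Proposition 3.3 $T$ times, we obtain $T$ partitions and a matrix $A_T$ with
$$\|A_T\|\le Ve^{3\theta^2T}=V^4.$$
If an edge is cut $t$ times, its entry in $A_T$ is $(1+\theta)^t$, and no entry exceeds the norm. Since $\log(1+\theta)\ge\theta\log2$, we get
$$t\le\frac{4\log V}{\theta\log2}\le6\sqrt{T\log V}.\qquad∎$$

**Theorem 3.5.** *Let $X$ be a finitely generated group with a word metric, or the vertex set of a connected graph of bounded degree. The following are equivalent:*

1. *$X$ has property A;*
2. *$\liminf_{\lambda\to\infty}\lambda^{-1}\log(ad^2_X(\lambda)+1)=0$;*
3. *there is $C$ such that $ad^r_X(\lambda)\le Cr^2\lambda$ for all $r\ge2$ and $\lambda\ge1$;*
4. *there is $C$ such that $pd_X(\lambda)\le C\lambda^2$ for all $\lambda\ge1$.*

*Proof.* (1) ⇒ (3). Apply Proposition 3.4 with $T=\lfloor36(r-1)^2\log V(\lambda)\rfloor+1$. Every edge is cut by fewer than $T/(r-1)$ partitions.

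Given at most $r$ points forming a set of diameter $\le\lambda$, consider the edges joining one of them to the others. Some partition cuts none of these edges. Thus the parts of all $T$ partitions form a suitable cover, and
$$ad^r_X(\lambda)\le36(r-1)^2\log V(\lambda).$$
It remains to note that $\log V(\lambda)=O(\lambda)$.

(3) ⇒ (2) is clear, and (2) ⇒ (1) is Proposition 3.1.

(1) ⇒ (4). Apply Proposition 3.4 on the scale 1 with $T=\lceil144\lambda^2\log V(1)\rceil$. Let $\mathcal P_t(x)$ be the part of the $t$-th partition containing $x$. Let $f(x)$ be the uniform probability vector on the $T$ pairs $(t,\mathcal P_t(x))$.

Then $f$ takes values in a polyhedron of dimension $T-1$, and the preimages of open stars are the parts. For adjacent $x,y$ we have
$$\|f(x)-f(y)\|_1\le12\sqrt{(\log V(1))/T}\le1/\lambda.$$
Hence $f$ is $\frac1\lambda$-Lipschitz.

(4) ⇒ (1). Choose a point in each nonempty preimage of an open star and push the vectors $f(x)$ forward to $X$. ∎

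Since $ad^2_X\le ad_X$, the implication (2) ⇒ (1) contains the theorems of Dranishnikov and Ozawa. By Proposition 3.1 it holds for every discrete metric space. We also get a negative answer to the analogue for $ad^2$ of the question in [Dr] about intermediate growth.

**Corollary 3.6.** *For a finitely generated group $\Gamma$, either $ad^2_\Gamma(\lambda)=O(\lambda)$, or there is $c>0$ such that $ad^2_\Gamma(\lambda)\ge e^{c\lambda}$ for all large $\lambda$. The first case occurs exactly when $\Gamma$ has property A.*

The same partitions improve the trivial bound $ad_X(\lambda)<V(\lambda)$.

**Proposition 3.7.** *If $X$ has bounded geometry and property A, and $V=V(\lambda)$, then $ad_X(\lambda)\le CV^{2/3}(\log V)^{1/3}$ with an absolute constant $C$.*

*Proof.* We may assume that $V$ is large. Apply Proposition 3.4 with $T=\lceil V^{2/3}(\log V)^{1/3}\rceil$, and put $\mu=6V\sqrt{(\log V)/T}\le6T$.

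Let each $y$ choose an index $t(y)$ independently and uniformly, and label $y$ by $(t(y),\mathcal P_{t(y)}(y))$. The ball $B_\lambda(x)$ sees at most $T+N_x$ labels, where $N_x$ counts the points $y$ of the ball such that $\mathcal P_{t(y)}$ cuts $xy$.

The mean of $N_x$ is at most $\mu$. So the event $N_x\ge2\mu$ has probability $\le e^{-\mu/3}$, and it is mutually independent of all but $V^2$ such events. By the local lemma and compactness we can avoid all of them. The $\lambda$-neighborhoods of the label classes then form the required cover. ∎

## §4 Dimension growth of lattices and wreath products

The coloring of $\mathbb Z^n$ has two stages. First we separate labels one bit at a time, discarding the points near the separating walls, somewhat as in [RG]. The walls are perturbed by linear forms, arranged as in Trevisan's extractor [Tr] with the designs of [NW]. Trevisan's counting argument then shows that few discarded points remain in any ball, so that Proposition 2.1 can color them.

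**Proposition 4.1.** *Let $\lambda$ be a sufficiently large power of 2, let $m=14\log_2\lambda$, and assume $\log(2n+1)\le\lambda$. There are linear forms $\varphi_u$ on $\mathbb Z^n$, $u\in\{0,1\}^m$, with coefficients $\pm1$ and the following property. If $\|v\|_1\le2\lambda^{10}$ and $v$ has at least $\lambda^7$ nonzero coordinates, then $|\varphi_u(v)|\le3\lambda$ for less than a fraction $1/(8\lambda^2)$ of the indices $u$.*

*Proof.* Choose all coefficients independently at random. By the Littlewood–Offord inequality of Erdős [Er], a sum of $k$ nonzero integers with random signs takes any given value with probability $\le k^{-1/2}$. So for $v$ as above,
$$\Pr(|\varphi_u(v)|\le3\lambda)\le7\lambda^{-5/2}\le1/(16\lambda^2).$$
There are $\lambda^{14}$ indices. By the Chernoff bound, the conclusion fails for $v$ with probability $\le\exp(-\lambda^{12}/48)$. The number of vectors $v$ is at most $(2n+1)^{2\lambda^{10}}\le\exp(2\lambda^{11})$, so a union bound completes the proof. ∎

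**Theorem 4.2.** *There is an absolute constant $C$ such that for all $n,\lambda\ge1$,*
$$cd_{\mathbb Z^n}(\lambda)\le(2+\lambda+\log n)^C.$$

*Proof.* Put $h=\lceil\log_24n\rceil$ and $K=2^h$. Since $cd$ is monotone, we may enlarge $\lambda$ to a power of 2 that exceeds both $h$ and a large absolute constant. It then suffices to use $\lambda^{225}$ colors. Put
$$s=\lambda^{10},\qquad P=2s,\qquad M=16Ps.$$
Take $m$ and $\varphi_u$ from Proposition 4.1 and define
$$\sigma_u(x)=\operatorname{dist}(\varphi_u(x),2P\mathbb Z).$$
These functions are 1-Lipschitz and take values in $\{0,\dots,P\}$.

*Step 1: seeds.* Choose words $\gamma_1,\dots,\gamma_h\in\{1,\dots,16\}^m$ such that any two agree in at most $m/2$ places. This can be done greedily, because each word excludes at most a fraction $2^m16^{-m/2}=2^{-m}$ of all words.

A *seed* is a function $z:\{1,\dots,m\}\times\{1,\dots,16\}\to\{0,1\}$. There are $\lambda^{224}$ seeds. Put
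$$u_t(z)=(z(i,\gamma_t(i)))_{i\le m}\in\{0,1\}^m.$$
Suppose that we fix all bits of $z$ except the $m$ bits read by $u_t$. Then for $j\ne t$ the index $u_j(z)$ takes at most $2^{m/2}=\lambda^7$ values.

*Step 2: one color for each seed.* For $0\le i<K$ define
$$b_i(x)=\sum_{j=1}^n\max\Big\{0,\ 1-\frac1M\operatorname{dist}(x_j,\,iM+KM\mathbb Z)\Big\}.$$
Identify these indices $i$ with the binary words of length $h$. For a shorter word $\alpha$, let $b_\alpha$ be the sum of the $b_i$ over all extensions $i$ of $\alpha$. The summands in the definition of $b_i$ form a partition of unity in each coordinate. So $b_\emptyset=n$, and every $b_\alpha$ is $\frac1M$-Lipschitz. Hence
$$g_\alpha=4P(b_{\alpha0}-b_{\alpha1})$$
is $\frac1{2s}$-Lipschitz.

Given a seed $z$ and a point $x$, we build a word, starting from the empty one. At step $t=1,\dots,h$, with current word $\alpha$, consider
$$g_\alpha(x)+\sigma_{u_t(z)}(x).$$
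Append 0 if this number is less than $-\lambda$, and append 1 if it is greater than $\lambda$. Otherwise stop and say that $z$ *rejects $x$ at step $t$*. If no step rejects $x$, then $z$ *accepts* $x$.

Appending 0 implies $b_{\alpha0}(x)\le b_\alpha(x)/2$. Appending 1 implies $g_\alpha(x)>-P$, and hence $b_{\alpha1}(x)\le b_\alpha(x)/2+1/8$. So an accepted point ends at a word $i$ with
$$b_i(x)\le n/K+1/4\le1/2.$$
Every coordinate of $x$ is therefore at distance $\ge M/2>\lambda$ from $iM+KM\mathbb Z$.

The functions tested are 2-Lipschitz. So two accepted points at distance $\le\lambda$ end at the same word $i$. They lie in the same cube of the grid with walls at $iM+KM\mathbb Z$. Thus the set accepted by $z$ has $\lambda$-components of diameter $\le nKM$.

Color each point accepted by some seed with one such seed. Let $Y$ be the set of points rejected by all seeds. We shall prove that for every $x_0$,
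$$\log|Y\cap B_s(x_0)|=O(\lambda^8\log\lambda),\tag{$**$}$$
with an absolute constant. Proposition 2.1 with $L=\lambda^9/2$ then colors $Y$ with at most $\lambda^{18}$ further colors, which proves the theorem.

*Step 3: rejection predicts a value.* Fix $x_0$. Given numbers $y_1,\dots,y_{t-1}$, build a word as follows. At step $j$, with current word $\alpha$, append 0 if $g_\alpha(x_0)+y_j<0$, and append 1 otherwise. If $\alpha$ is the resulting word of length $t-1$, put
$$G_t(y_1,\dots,y_{t-1})=-g_\alpha(x_0).$$

For $x\in B_s(x_0)$ we have $|g_\alpha(x)-g_\alpha(x_0)|\le1/2$ for all $\alpha$. If $z$ rejects such an $x$ at step $t$, the earlier steps were passed with margin $\lambda$. They therefore agree with the procedure just described for $y_j=\sigma_{u_j(z)}(x)$. It follows that
$$\big|\sigma_{u_t(z)}(x)-G_t\big(\sigma_{u_1(z)}(x),\dots,\sigma_{u_{t-1}(z)}(x)\big)\big|\le\lambda+\tfrac12.$$
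The functions $G_t$ depend on $x_0$, but not on $x$ or $z$.

*Step 4: counting.* Let $x\in Y\cap B_s(x_0)$. For some $t$, at least a fraction $1/h\ge1/\lambda$ of the seeds reject $x$ at step $t$. Fix the bits not read by $u_t$ so that this remains true as $u=u_t(z)$ ranges over $\{0,1\}^m$.

Record $t$, the fixed bits, and the values $\sigma_{u_j(z)}(x)$ for all $j<t$ and all remaining seeds $z$. By Step 1, at most $\lambda^8$ values are needed. By Step 3, this record determines a function $G$ on $\{0,1\}^m$ such that
$$|\sigma_u(x)-G(u)|\le\lambda+\tfrac12$$
for at least a fraction $1/\lambda$ of the indices $u$.

Now $\varphi_u(x)\equiv\pm\sigma_u(x)\pmod{2P}$. So there is a sign $\eta$ for which the set
$$E_x=\{u:\operatorname{dist}(\varphi_u(x),\,\eta G(u)+2P\mathbb Z)\le\lambda+\tfrac12\}$$
has density $\ge1/(2\lambda)$. Add $\eta$ to the record. The number of possible records is at most $2\lambda^{225}(P+1)^{\lambda^8}$.

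Consider $4\lambda$ points with the same record, and let $N(u)$ count the sets $E_x$ containing $u$. The mean of $N$ is at least 2, so the mean of $N(N-1)$ is at least 2. Hence two of the points, $x$ and $x'$, have $E_x\cap E_{x'}$ of density greater than $1/(8\lambda^2)$.

For $u$ in this intersection, $\varphi_u(x-x')$ is within $3\lambda$ of $2P\mathbb Z$. Since $|\varphi_u(x-x')|\le2s=P$, this means $|\varphi_u(x-x')|\le3\lambda$. By Proposition 4.1, the points $x$ and $x'$ differ in fewer than $\lambda^7$ coordinates.

Among the points with a given record, take a maximal family in which any two differ in at least $\lambda^7$ coordinates. It has fewer than $4\lambda$ members. Every point with this record differs from one of the members in fewer than $\lambda^7$ coordinates, and by at most $2s$ in each. Therefore
$$|Y\cap B_s(x_0)|\le2\lambda^{225}(P+1)^{\lambda^8}\cdot4\lambda\big(n(4s+1)\big)^{\lambda^7}.$$
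As $\log n\le\lambda$, this gives $(**)$. ∎

For a finitely generated group $Q$ we write $\mathbb Z\wr Q=(\bigoplus_Q\mathbb Z)\rtimes Q$. The factors are written in the opposite order in [Dr]. An element is a pair $(f,q)$, and the generators either move $q$ along an edge of the Cayley graph of $Q$ or change $f(q)$ by $\pm1$. The next proposition is a version of the fibering argument in [Dr, §4].

**Proposition 4.3.** *Suppose that $Q$ has a $(\lambda,R)$-coloring with $k$ colors. Let $n$ be the cardinality of a ball of radius $R+\lambda$ in $Q$, and suppose that $\mathbb Z^n$ has a $(\lambda,R')$-coloring with $k'$ colors. Then $\mathbb Z\wr Q$ has a $(\lambda,R'')$-coloring with $kk'$ colors, where $R''=R+R'(4R+2\lambda+1)$.*

*Proof.* For each monochromatic $\lambda$-component $U\subset Q$, choose a ball $D_U$ of radius $R+\lambda$ centered at a point of $U$. Identify $\mathbb Z^{D_U}$ with $\mathbb Z^n$. If $q\in U$, color $(f,q)$ by the pair consisting of the color of $q$ and the color of $f|_{D_U}$.

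Suppose that $(f,q)$ and $(f',q')$ have the same color and are at distance $\le\lambda$. Then $q'\in U$, the function $f-f'$ is supported in $D_U$, and $\|f-f'\|_1\le\lambda$. So on a monochromatic $\lambda$-component, $q$ stays in $U$ and $f$ is fixed outside $D_U$. Moreover, $f|_{D_U}$ stays in a set of diameter $\le R'$.

A unit change of $f$ at a point of $D_U$, starting and ending at a point of $U$, takes at most $4R+2\lambda+1$ generators. This gives the bound $R''$. ∎

Say that $Q$ has *polynomially controlled polynomial dimension growth* if it has $(\lambda,R(\lambda))$-colorings with $k(\lambda)$ colors for some polynomials $R$ and $k$. Every group of finite Assouad–Nagata dimension, for instance a free group, has this property.

**Theorem 4.4.** *Let $Q$ be a finitely generated group.*

1. *If $Q$ has polynomially controlled polynomial dimension growth, then $cd_{\mathbb Z\wr Q}$ and $ad_{\mathbb Z\wr Q}$ are bounded by a polynomial. This applies to $Q=\mathbb Z\wr\mathbb Z$.*
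2. *If $Q$ has exponential volume growth, then $ad_{\mathbb Z\wr Q}(\lambda)\ge c\lambda^2/\log^3\lambda$ for some $c>0$ and all large $\lambda$.*

*Proof.* (1) In Proposition 4.3 we have $\log n=O(R(\lambda)+\lambda)$. By Theorem 4.2 we may take $k'$ polynomial in $\lambda$. This bounds $cd_{\mathbb Z\wr Q}$, and hence $ad_{\mathbb Z\wr Q}$.

To see that $\mathbb Z\wr\mathbb Z$ satisfies the hypothesis, apply Proposition 4.3 to the base group $\mathbb Z$. Use Proposition 2.2(1) for both $\mathbb Z$ and $\mathbb Z^n$. Here $n=O(\lambda)$, so we get $O(\lambda)$ colors and diameters $O(\lambda^4)$.

(2) Choose $n$ points of $Q$ in a ball of radius $O(\log n)$ about the identity. The functions supported on these points form a subgroup $\mathbb Z^n\subset\mathbb Z\wr Q$. The inclusion does not decrease distances and is $O(\log n)$-Lipschitz. Restricting covers to this subgroup and applying Proposition 2.2(2), we get a constant $C$ such that
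$$ad_{\mathbb Z\wr Q}\big(C\sqrt n\,\log^{3/2}n\big)+1\ge n/4$$
for all $n\ge2$. The claim follows by monotonicity. ∎

The group $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ satisfies both parts of Theorem 4.4. Its function $ad$ is thus polynomially bounded and superlinear, while each $ad^r$ is at most linear by Theorem 3.5.
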